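\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib,times}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\trans}{^{\mathrm{\scriptscriptstyle T}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{When the Range Parameter Matters: Necessary and Sufficient Conditions for Maximum Likelihood in the Mat\'ern Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Shaby showed that the maximum likelihood estimator of the microergodic parameter of a Mat\'ern process with known smoothness is consistent and asymptotically normal. They assumed a bounded domain of dimension at most three, nested designs and a range parameter confined to a compact interval. We remove these assumptions and find exactly when each conclusion remains true. The design may be any finite subset of $\R^d$, the true parameters may vary with the sample size, and the likelihood is maximized without restriction. The estimator is consistent if and only if some estimator is. For $d\le4$, the Kaufman--Shaby limit holds if and only if the average number of observations in an occupied cell of the size of the range tends to infinity, and we give a Berry--Esseen bound that is uniform over all designs and parameter values. In every dimension we give necessary and sufficient conditions for a normal limit with the variance given by the Fisher information. Fixed-, mixed- and increasing-domain sampling are special cases. The results rest on a finite-sample exponential bound whose constants depend only on the dimension and the smoothness.
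\end{abstract}

\section{Introduction}

Geostatistical data are commonly modelled by a Gaussian process $Z$ on $\R^d$ with the Mat\'ern covariance
\[
\operatorname{cov}\{Z(s),Z(s')\}=\sigma^2K(\|s-s'\|/\rho),\qquad
K(x)=\frac{x^\nu\mathcal K_\nu(x)}{2^{\nu-1}\Gamma(\nu)},
\]
where $\mathcal K_\nu$ is the modified Bessel function of the second kind \citep{Stein1999}. The variance $\sigma^2$ and range $\rho$ are usually estimated by maximum likelihood. What is known about the estimates depends on how the sample is imagined to grow, and a single dataset does not say which description to use \citep{ZZ2005}.

On an increasing domain, both parameters have consistent and asymptotically normal estimators under regularity conditions \citep{MM1984,Bachoc2014}. On a fixed domain with $d\le3$, neither can be estimated consistently, but the microergodic parameter $c=\sigma^2/\rho^{2\nu}$ can \citep{Zhang2004}. Asymptotic normality for $c$ was proved by \citet{Ying1991} for the exponential model on a line, and by \citet{Du2009} and \citet{WL2011} with $\rho$ held fixed. \citet{KS2013} allowed $\rho$ to be estimated over a compact interval. Their simulations also show the limits of this theory: when the range is short, nominal 95\% intervals based on joint estimation cover as little as 64\% of the time.

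Several extensions have followed. \citet{Li2022} controls the fixed-range estimators uniformly over a slowly expanding interval of ranges, for $d\le3$. The range becomes identifiable on a fixed domain when $d\geq4$ \citep{Anderes2010,BK2023,Pillai2026}. \citet{SW2026} estimate the smoothness and $c$ jointly on regular grids. \citet{Castruccio2026} proves efficiency of maximum likelihood for a broad class of models in any dimension, allowing unknown smoothness, an unknown mean and measurement error. There the domain is fixed and nuisance parameters lie in a compact set. For the Mat\'ern model with $d\ge4$, the conditions on the design and on distant maximizers are verified for grids, jittered grids and, when $d=4$, uniform random points. Between the fixed and increasing frameworks, \citet{CHI2017} treat a one-dimensional exponential model with measurement error over a compact parameter set.

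These results give sufficient conditions within a chosen framework. Here we keep the model of \citet{KS2013} and choose no framework. Theorem~\ref{thm:finite} is a finite-sample description of the unrestricted estimator, valid for every design and every true parameter. From it we obtain necessary and sufficient conditions for consistency in Theorem~\ref{thm:cons}, for the Kaufman--Shaby limit in Theorem~\ref{thm:ks}, and for a normal limit with the information-based variance in Theorem~\ref{thm:stud}. One consequence is that, for $d\le4$, the information-based interval for $c$ is asymptotically valid whenever the sum of squared nearest-neighbour correlations grows faster than $(\log n)^2$. Section~\ref{sec:examples} shows that neither the bound on the dimension nor this growth rate can be improved.

\section{Finite-Sample and Asymptotic Theory for Estimation}

\subsection{Preliminaries}

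Fix $d\ge1$ and $\nu>0$, and take $\nu$ and the zero mean to be known. The data $Z_n$ are the values of $Z$ on a set $S_n=\{s_1,\dots,s_n\}\subset\R^d$ of $n\ge2$ distinct sites. Their correlation matrix is $\Gamma_n(\rho)$, and the true parameters are $\sigma_0^2$, $\rho_0$ and $c_0$. Unless stated otherwise, the design and the true parameters may depend on $n$ in any way. The constants in $C$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $\nu$, and $C$ may change between occurrences. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $A^\circ=A-n^{-1}(\tr A)I$.

Put $\Gamma_n(0)=I$. Let $\hat\rho_n$ be the smallest maximizer of the profile likelihood over $[0,\infty)$, and let
\[
\hat c_n=Z_n\trans\Gamma_n(\hat\rho_n)^{-1}Z_n/(n\hat\rho_n^{2\nu}),
\]
with $\hat c_n=\infty$ if $\hat\rho_n=0$. The result that we set out to improve is the following.

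\begin{theorem}[\citealp{KS2013}, Theorem 2]\label{thm:old}
Let $d\le3$, let the designs be nested subsets of a bounded domain, and let the true parameters be fixed. If $\rho$ is restricted to a compact subinterval of $(0,\infty)$ containing $\rho_0$, then $\hat c_n\to c_0$ almost surely and
\begin{equation}\label{eq:ks}
n^{1/2}(\hat c_n/c_0-1)\to N(0,2)\quad\text{in distribution.}
\end{equation}
\end{theorem}

From now on, distances are measured in units of $\rho_0$. Let $h_i$ be the distance from $s_i$ to its nearest neighbour. A set is $\delta$-separated if its points are at least $\delta$ apart. Let $M(\delta)$ be the largest size of a $\delta$-separated subset of $S_n$, and let $\delta_k=\sup\{\delta:M(\delta)\ge k\}$, so that $\infty=\delta_1\ge\dots\ge\delta_n$. Comparing volumes gives
\begin{equation}\label{eq:doubling}
M(\delta)\le(3\lambda)^dM(\lambda\delta)\qquad(\lambda\ge1).
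\end{equation}
With $g(x)=(1+x)K(x)$, our three summaries of the design are
\[
M_n=M(1),\qquad T_n=\sum_iK(h_i)^2,\qquad U_n=\sum_ig(h_i)^2 .
\]
Up to constants, $M_n$ is the number of occupied cells in a grid of mesh $\rho_0$. At most $M_n$ sites have $h_i\geq1$, so $U_n\ge T_n\gtrsim n-M_n$.

We use the parameter $t=-\log\rho\in(-\infty,\infty]$, whose true value is $0$ and whose estimate is $\hat t$. Dots denote derivatives in $t$. Write $\Gamma(t)$ for the correlation matrix and $\Sigma(t)=e^{-2\nu t}\Gamma(t)$, so that the covariance matrix is $c\Sigma(t)$. Let $p=\nu+d/2$. For $v\in\R^n$, the spectral representation shows that $v\trans\Sigma(t)v$ is a constant multiple of
\[
Q_p(t)=\int|\hat v(\omega)|^2(e^{2t}+\|\omega\|^2)^{-p}\,d\omega,\qquad \hat v(\omega)=\sum_jv_je^{\mathrm i\omega\trans s_j}.
\]
The eigenvalues $w_1(t)\ge\dots\ge w_n(t)$ of $W(t)=-\Sigma(t)^{-1/2}\dot\Sigma(t)\Sigma(t)^{-1/2}$ are the min--max values of
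\[
R_t(v)=-\partial_t\log Q_p(t)=2pe^{2t}Q_{p+1}(t)/Q_p(t)\in(0,2p].
\]
Since $|\partial_t\log R_t(v)|\le C$,
\begin{equation}\label{eq:slow}
e^{-C|t|}\le w_k(t)/w_k(0)\le e^{C|t|}.
\end{equation}
With $W=W(0)$, define
\[
a_n=\tr W,\qquad J_n=\tr W^2,\qquad V_n=\|W^\circ\|_F^2=J_n-a_n^2/n,\qquad r_n=a_n^2/J_n .
\]
The Fisher information for $(\log c,\log\rho)$ has entries $n/2$, $a_n/2$ and $J_n/2$. The information bound for $\log c$ is therefore $2/(n-r_n)$, and $r_n$ is the number of observations lost by not knowing the range. We write $\hat r_n$ for $r_n$ evaluated at $\hat t$.

Standard expansions of the Bessel function give
\begin{equation}\label{eq:bessel}
\begin{aligned}
&K(x)\asymp-K'(x)\asymp x^{\nu-1/2}e^{-x},\quad |K''(x)|\lesssim K(x)&&(x\ge1),\\
&-xK'(x)\asymp1-K(x)\gtrsim x^2&&(x\le1).
\end{aligned}
\end{equation}
Let $\phi=\log\{(1+K)/(1-K)\}$, so that $-x\phi'(x)\asymp g(x)$ for all $x>0$. We shall compare the model with two curves $\alpha(t)$ and $\beta(t)$ in $\R^n$, given by
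\[
\alpha_i(t)=\phi(h_i)-\phi(e^th_i),\qquad
\beta_k(t)=\int_0^t\mu_k(y)\,dy,\qquad \mu_k(y)=\min(1,e^{2y}\delta_k^2).
\]
Their coordinates are increasing and vanish at $0$. Also $\dot\alpha_i(t)\asymp g(e^th_i)$ and $\beta_1(t)=t$.

For $t<t'$, let $b_1\ge\dots\ge b_n$ be the logarithms of the eigenvalues of $\Sigma(t')^{-1}\Sigma(t)$. These are the min--max values of $\int_t^{t'}R_y(v)\,dy$. The corresponding numbers for $\Gamma$ are $\tilde b_k=b_k-2\nu(t'-t)$. With $\psi(x)=\log\cosh(x/2)\asymp\min(x^2,|x|)$, define the symmetric functions
\[
\Delta(t,t')^2=\min_x\sum_k(b_k-x)^2,\qquad H(t,t')=\min_x\sum_k\psi(b_k-x),
\]
and put $H(t)=H(0,t)$. Using $\tilde b_k$ extends them continuously to $t'=\infty$. By Cauchy's interlacing theorem, deleting sites cannot increase $H$. Finally, dilating the design is equivalent to shifting $t$, and we use this freely to normalize scales.

\subsection{Effect of the Design on the Covariance Matrix}

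The first lemma relates $W$ to the packing numbers of the design. Its ingredients are classical: an inequality of the type of \citet{Ingham1936}, and local polynomial approximation. Related estimates appear in scattered data approximation \citep{NWW2006} and in the multiscale analysis of kernel matrices \citep{SSO2021}.

\begin{lemma}\label{lem:spec}
There is an integer $q$, depending only on $d$ and $\nu$, such that the following hold for every $\delta>0$.
\begin{enumerate}
\item[(a)] If $v$ is supported on a $\delta$-separated set, then $R_t(v)\gtrsim\min(1,e^{2t}\delta^2)$ for all $t$, and $v\trans\Gamma(t)v\asymp\|v\|^2$ when $e^t\delta\ge1$.
\item[(b)] On a subspace $\mathcal V_\delta$ of codimension at most $qM(\delta)$, $R_t(v)\lesssim\min(1,e^{2t}\delta^2)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\delta=1$ and $t\le0$. Indeed, when $e^t\delta>1$ we can replace $\delta$ by $e^{-t}$ in (a), and use $R_t\le2p$ in (b).

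For (a), choose a Schwartz function $\chi\ge0$ that is positive on the closed unit ball and whose Fourier transform is supported in the open unit ball. By separation, $\int\chi(\omega-\omega_0)|\hat v(\omega)|^2d\omega=\|v\|^2\int\chi$ for every $\omega_0$. So the integral of $|\hat v|^2$ over any unit ball is at most $C\|v\|^2$. Taking $\omega_0=0$ and discarding the tail of $\chi$, we obtain $\int_{\|\omega\|\le C}|\hat v|^2\gtrsim\|v\|^2$. Hence $Q_p(0)\asymp\|v\|^2$ and $Q_{p+1}(t)\gtrsim\|v\|^2$. Splitting the integral at $\|\omega\|=1$ gives $Q_p(t)\lesssim Q_{p+1}(t)+\|v\|^2\lesssim Q_{p+1}(t)$, which proves (a).

For (b), let $\chi_z$ $(z\in\mathbb Z^d)$ be a smooth partition of unity consisting of translates, with $\chi_z$ supported in the cube $z+(-1,1)^d$. Fix an integer $l\ge p+1$ and write $v(f)=\sum_jv_jf(s_j)$. Let $\mathcal V_1$ consist of those $v$ with $v(\chi_zP)=0$ for all $z$ and all polynomials $P$ of degree less than $l$. At most $CM(1)$ cubes meet the design, which bounds the codimension.

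Split a Schwartz function $f$ as $f_1+f_2$, where $f_1$ contains the frequencies $\|\omega\|\le1$. By the lemma of \citet{BH1970}, each cube has a polynomial $P_z$ of degree less than $l$ such that the Sobolev $H^l$ norm of $f_1-P_z$ on the cube is at most $C$ times the $L^2$ norm there of the $l$th derivatives of $f_1$. Put $f^*=f_2+\sum_z\chi_z(f_1-P_z)$. Then $\|f^*\|_{H^p}^2\lesssim\int|\hat f|^2\|\omega\|^{2p+2}$, and $v(f^*)=v(f)$ for $v\in\mathcal V_1$. Consequently
\[
|v(f)|^2\lesssim Q_p(0)\int|\hat f(\omega)|^2(e^{2t}+\|\omega\|^2)^{p+1}d\omega .
\]
By duality, $Q_{p+1}(t)\lesssim Q_p(0)\le Q_p(t)$, so $R_t(v)\lesssim e^{2t}$.
\end{proof}

Let $k^*=\lceil k/q\rceil$. We apply the min--max theorem, using (a) with $\delta=\delta_k$ and (b) with $\delta=2\delta_{k^*}$; the cases $k=1$ and $k^*=1$ follow from a single site and from $R_t\le 2p$. The subspaces do not depend on $t$, so
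\begin{equation}\label{eq:eig}
\mu_k(t)\lesssim w_k(t)\lesssim\mu_{k^*}(t),\qquad
\beta_k(t')-\beta_k(t)\lesssim b_k\lesssim\beta_{k^*}(t')-\beta_{k^*}(t).
\end{equation}
In particular,
\begin{equation}\label{eq:aJ}
a_n\asymp\sum_k\min(1,\delta_k^2)\ge M_n,\qquad J_n\asymp\sum_k\min(1,\delta_k^4)\ge M_n,
\end{equation}
and $\Delta(t,t')\lesssim\|\beta(t')-\beta(t)\|$. When most sites are far apart, the curve $\alpha$ gives a better bound.

\begin{lemma}\label{lem:upper}
Let $t<t'$. If $t'-t\le1$, or if $\|\alpha(t')-\alpha(t)\|$ is less than a sufficiently small constant, then
\[
\Delta(t,t')^2\le\sum_k\tilde b_k^2\lesssim\|\alpha(t')-\alpha(t)\|^2 .
\]
Moreover, $\|\Gamma(0)^{-1/2}\ddot\Gamma(t)\Gamma(0)^{-1/2}\|_F^2\lesssim\sum_i(1+h_i)^2g(e^th_i)^2$ for $|t|\le1$.
\end{lemma}

\begin{proof}
For the first claim take $t=0$. Call a site isolated if $h_i\ge e$, and let $m$ be the number of other sites. Each of these has $\alpha_i(t')\gtrsim\min(1,t')$. Under either hypothesis, therefore, $mt'^2\lesssim\|\alpha(t')\|^2$. Now $|\tilde b_k|\lesssim t'$, so by interlacing $\sum\tilde b_k^2$ exceeds the corresponding sum for the isolated sites by at most $Cmt'^2$. On the isolated sites both correlation matrices have eigenvalues of order one, by Lemma~\ref{lem:spec}(a). It is thus enough to bound the Frobenius norm of their difference.

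By \eqref{eq:bessel}, the function $f(x)=-xK'(x)$ satisfies $f(\lambda x)\lesssim e^{-\lambda/2}f(x)$ for $x,\lambda\ge1$. With $\lambda_{ij}=\|s_i-s_j\|/h_i$, the $(i,j)$ entry of the difference is
\[
\int_0^{t'}f(e^y\lambda_{ij}h_i)\,dy\lesssim e^{-\lambda_{ij}/2}\alpha_i(t').
\]
The sites $j$ with $h_j\ge h_i$ are $h_i$-separated, so the sum of $e^{-\lambda_{ij}}$ over them is bounded. Assigning each pair to the site with the smaller nearest-neighbour distance proves the first claim.

The matrix in the second claim has bounded operator norm, by the spectral representation. Deleting the $m$ non-isolated sites therefore costs at most $Cm$, which is bounded by a multiple of the right-hand side. The isolated sites are treated as before, with $f(x)=x^2K(x)$ bounding $|xK'(x)+x^2K''(x)|$.
\end{proof}

The next lemma gives the matching lower bounds. It is what allows us to dispense with conditions on the design and bounds on the range.

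\begin{lemma}\label{lem:lower}
There is $\epsilon_0\in(0,1)$, depending only on $d$ and $\nu$, such that for all $t<t'$:
\begin{enumerate}
\item[(a)] $H(t,t')\ge2\psi[\{\alpha_i(t')-\alpha_i(t)\}/2]$ for every $i$;
\item[(b)] $H(t,t')\gtrsim\sum_k\psi\{\beta_k(t')-\beta_k(t)\}$ if $M(e^{-t'})\le\epsilon_0n$;
\item[(c)] $H(t,t')\gtrsim n^{-1}M(e^{-t'})\sum_i\min[1,\{\alpha_i(t')-\alpha_i(t)\}^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H(t,t')$. For (a), keep only $s_i$ and a nearest neighbour. The two log eigenvalues differ by $\alpha_i(t')-\alpha_i(t)$, and $\psi$ is even and convex.

For (b), take $t'=0$, and put $j=\lceil n/2\rceil$, so that $j^*\ge n/(2q)$. Let $\lambda$ be a large constant. If $\epsilon_0<(3\lambda)^{-d}/(2q)$, then $M(1/\lambda)<j^*$ by \eqref{eq:doubling}, and so $\lambda\delta_{j^*}<1$. Put $k_1=M(\lambda\delta_{j^*})\ge(3\lambda)^{-d}j^*$. For $k\le k_1$ we have $|\beta_k(t)|\ge\lambda^2|\beta_{j^*}(t)|$. If $\lambda$ is large enough, \eqref{eq:eig} then gives $b_k-b_j\gtrsim|\beta_k(t)|$, and in particular $k<j$. Pairing $b_k$ with $b_{n+1-k}\le b_j$ yields $H\gtrsim\sum_{k\le k_1}\psi\{\beta_k(t)\}$. The terms are nonincreasing in $k$ and $k_1\gtrsim n$, which proves (b).

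For (c), take $t=0$ and $t'=\tau$, and put $\varrho=e^{-\tau}$ and $z_i=\min\{1,\alpha_i(\tau)^2\}$. We first show that
\begin{equation}\label{eq:pairs}
H\gtrsim\sum_{i\in\mathcal I}z_i\quad\text{whenever the sites indexed by $\mathcal I$ are $1$-separated.}
\end{equation}
Let $s_{i'}$ be a nearest neighbour of $s_i$. A unit ball, with centre $x$ say, contains boundedly many of the points $s_i,s_{i'}$ $(i\in\mathcal I)$, counted with multiplicity. This follows from separation for the $s_i$, and for those $s_{i'}$ with $h_i\le10$. Suppose that $s_{i'}$ and $s_{j'}$ lie in the ball, that $h_i,h_j>10$, and that $x_i=\|s_i-x\|\ge x_j=\|s_j-x\|$. Then $x_j>9$ and $\|s_i-s_j\|\ge h_i\ge x_i-1$. The angle between $s_i$ and $s_j$ at $x$ must have cosine less than $3/4$, since otherwise $\|s_i-s_j\|^2\le x_i^2-x_ix_j/2<(x_i-1)^2$. There are boundedly many such directions.

It follows that the correlation matrix of the variables $Y_i^\pm=Z(s_i)\pm Z(s_{i'})$ $(i\in\mathcal I)$ has bounded norm at range $1$. To see this, split them into the differences with $h_i<1$ and the rest. The rest have variances bounded below, so their correlation matrix has bounded row sums. The differences with $h_i<1$ have standard deviations at least $h_i/C$, by \eqref{eq:bessel}. When $\|s_i-s_j\|\ge3$, their covariances are at most $Ch_ih_j\exp(-\|s_i-s_j\|/2)$ in absolute value, by the mean value theorem. So their correlation matrix also has bounded row sums. The same conclusion holds at range $\varrho$, because dilation preserves the bound on the number of points in a unit ball.

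Fix a real number $x$. Let $P_0$ and $P_1$ be the covariance matrices of $Y=(Y_i^\pm)$ under $\Gamma(0)$ and $e^x\Gamma(\tau)$, with the variables scaled so that $P_0+P_1$ has unit diagonal. Then $\|P_0+P_1\|\lesssim1$. Write $Y=FZ_n$ and $\Omega=\Gamma(0)+e^x\Gamma(\tau)$. The matrix $\Omega^{-1/2}\{\Gamma(0)-e^x\Gamma(\tau)\}\Omega^{-1/2}$ has eigenvalues $\tanh\{(\tilde b_k-x)/2\}$, and $\|F\Omega^{1/2}\|^2=\|P_0+P_1\|$. Hence
\[
\|P_0-P_1\|_F^2\lesssim\sum_k\psi(\tilde b_k-x).
\]
The diagonal entries of $P_0-P_1$ are $\tanh(y_i^\pm/2)$, where the log variance ratios $y_i^\pm$ satisfy $y_i^+-y_i^-=\alpha_i(\tau)$. Thus $\|P_0-P_1\|_F^2\gtrsim\sum_{i\in\mathcal I}z_i$, and minimizing over $x$ proves \eqref{eq:pairs}.

The sites with $h_i\ge1$ are $1$-separated, so \eqref{eq:pairs} accounts for them. Let $S'$ be the set of the other $m$ sites, and let $M'$ be its packing function. On $S'$ we have $z_i\asymp\min(1,\tau^2)$. It remains to show that $H\gtrsim n^{-1}M(\varrho)\,m\min(1,\tau^2)$. Let $\lambda$ be a large constant, and put $\lambda_1=2q(3\lambda)^d$ and $\lambda_2=4q(6\lambda)^d\lambda_1$. There are three cases.

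If $M'(1)\ge m/\lambda_2$, apply \eqref{eq:pairs} to a largest $1$-separated subset of $S'$.

If $M'(\varrho)\le m/\lambda_1$, apply Lemma~\ref{lem:spec}(b) to $S'$ with $\delta=\varrho/\lambda$. The codimension is at most $m/2$, so at least $m/2$ of the $b_k$ are at most $C\lambda^{-2}(1-\varrho^2)$. By Lemma~\ref{lem:spec}(a), at least $M(\varrho)$ of them are at least $(1-\varrho^2)/C$. For large $\lambda$ the distance between these two groups is at least a constant multiple of $\min(1,\tau)$, which gives the bound.

In the last case, keep only a $\varrho$-separated subset of $S'$ of size $k>m/\lambda_1$. Its packing function $M''$ satisfies $M''(\varrho)=k$ and $M''(1)<k\lambda_1/\lambda_2$. Let $\delta$ be the first of $2\varrho,4\varrho,\dots$ with $M''(\delta)\le k/(4q)$. By \eqref{eq:doubling}, $M''(\lambda\delta)\ge k\lambda_1/\lambda_2$, so $\lambda\delta<1$. For $v$ supported on a $\lambda\delta$-separated subset, Lemma~\ref{lem:spec}(a) gives
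\[
v\trans\Gamma(0)v\ge v\trans\Sigma\{-\log(\lambda\delta)\}v\gtrsim(\lambda\delta)^{2\nu}\|v\|^2 .
\]
For $v\in\mathcal V_\delta$, integrating Lemma~\ref{lem:spec}(b) gives $v\trans\Gamma(0)v\lesssim\delta^{2\nu}v\trans\Gamma(-\log\delta)v$. The matrix $\Gamma(-\log\delta)$ has trace $k$, so at most $k/4$ of its eigenvalues exceed $4$. Therefore $\Gamma(0)$ has at least $k/2$ eigenvalues below $C\delta^{2\nu}$, and at least $k\lambda_1/\lambda_2$ above $(\lambda\delta)^{2\nu}/C$, where $C$ does not depend on $\lambda$. All eigenvalues of $\Gamma(\tau)$ are of order one. For large $\lambda$, the $\tilde b_j$ thus contain two groups, each of size at least a constant multiple of $k$, at distance at least $1$. Hence $H\gtrsim k\gtrsim m$.
\end{proof}

Call $t$ dense if $M\{\min(1,e^{-t})\}\le\epsilon_0n$, and sparse otherwise; $t=\infty$ is sparse. Lemma~\ref{lem:lower} gives
\begin{align}
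&\sum_k\psi\{\beta_k(t)\}\lesssim H(t),\qquad \|\beta(t)\|\lesssim1+H(t)&&(t\text{ dense}),\label{eq:dense}\\
&\|\alpha(t)\|^2\lesssim\{1+H(t)\}^3,\qquad \min(1,t^2)\,T_n\lesssim H(t)&&(t\text{ sparse}).\label{eq:sparse}
\end{align}
The last inequality uses $|\alpha_i(t)|\gtrsim\min(1,|t|)K(h_i)$. For $t<0$ this holds because $g(e^yh_i)\ge K(h_i)$ when $y\le0$. For $0<t\le1$ it follows by integrating $\dot\alpha_i$ over $[0,t/(1+h_i)]$, where $\dot\alpha_i\asymp g(h_i)$. For $t>1$ it follows by monotonicity.

\subsection{Estimation of the Microergodic Parameter}

Let $z=Z_n/\|Z_n\|$. Up to a factor free of $t$, the profile likelihood is
\[
L(t)=\{\det\Sigma(t)\}^{-1/2}\{z\trans\Sigma(t)^{-1}z\}^{-n/2}.
\]
It is well known that this is also the density of $z$ with respect to the uniform distribution on the sphere \citep{King1980,Tyler1987}. We can therefore study $L$ through Hellinger affinities, in the manner of \citet{IH1981}. Write $Z_n=\{c_0\Sigma(0)\}^{1/2}\xi$ with $\xi$ standard normal, and put $u=\xi/\|\xi\|$. With $A(t)=\Sigma(0)^{1/2}\Sigma(t)^{-1}\Sigma(0)^{1/2}$,
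\begin{equation}\label{eq:ell}
\ell(t)=\log\{L(t)/L(0)\}=\tfrac12\log\det A(t)-\tfrac n2\log\{u\trans A(t)u\}.
\end{equation}
This expression is unchanged if $A(t)$ is multiplied by a positive scalar. Let $E_t$ denote expectation at parameter $t$, and put $E=E_0$.

\begin{lemma}\label{lem:prob}
(a) For every $t$, $E\,e^{\ell(t)/2}\le2e^{-H(t)/4}$.

(b) Let $\mathcal B$ be an interval and $\eta\le1/10$. Suppose that some real function $F$ satisfies $\Delta(t,t')^2\le|F(t)-F(t')|\le\eta^2$ for all $t,t'\in\mathcal B$. Then, for $t_1\in\mathcal B$,
\[
E_{t_1}\sup_{t\in\mathcal B}\{L(t)/L(t_1)\}^{1/(C\eta)}\le2 .
\]
\end{lemma}

\begin{proof}
For (a), use the independence of $u$ and $\|\xi\|$, and the formula $y^{-n/4}\propto\int e^{nx/4}\exp(-e^xy/2)\,dx$ with $y=\xi\trans A(t)\xi$. They give
\[
E\,e^{\ell(t)/2}=\int\exp\Big\{-\tfrac12\sum_k\psi(b_k-x)\Big\}dx\Big/\int e^{-n\psi(x)/2}dx,
\]
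where the denominator is identified by taking $A=I$. The sum is at least $H(t)$. By convexity it is also at least $n\psi(\bar b-x)$, where $\bar b$ is the mean of the $b_k$. So the numerator is at most $e^{-H(t)/4}\int e^{-n\psi(x)/4}dx$. Now substitute $2x$ for $x$ and use $\psi(2x)\ge2\psi(x)$.

For (b), take $t_1=0$ and scale $A(t)$ to have determinant one. Then $\|\log A(t)\|_F=\Delta(0,t)\le\eta$ and $\|A(t)-A(t')\|_F\lesssim\Delta(t,t')$. Since $\tr A(t)\ge n$ and $\|A(t)^\circ\|\le1/2$, we have $\ell(t)\le n|u\trans A(t)^\circ u|$. By Jensen's inequality conditional on $u$, exponential moments of $\sup n|u\trans A(t)^\circ u|$ are bounded by those of $\sup|\xi\trans A(t)^\circ\xi|$.

The process $\xi\trans A(t)^\circ\xi$ is centred and vanishes at $0$. In the Orlicz norm associated with $e^x-1$, its increments are bounded by $C|F(t)-F(t')|^{1/2}$. In this semimetric the $x$-packing number of $\mathcal B$ is at most $1+\eta^2/x^2$. The chaining inequality \citep[Corollary 2.2.5]{VW1996} bounds the Orlicz norm of the supremum by a constant times $\int_0^\eta\log(2+\eta^2/x^2)\,dx\lesssim\eta$.
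\end{proof}

We can now describe the estimator in finite samples. Put
\[
D(t)=\log\det A(t)=\int_0^t\tr W(y)\,dy,\qquad \Lambda_n=2\ell(\hat t)\ge0 .
\]

\begin{theorem}\label{thm:finite}
For every $n\ge2$, every design and every true parameter, the maximizer $\hat\rho_n\in[0,\infty)$ exists almost surely, and
\begin{equation}\label{eq:repr}
\log(\hat c_n/c_0)=\log(X_n/n)+\{D(\hat t)-\Lambda_n\}/n,
\end{equation}
where $X_n\sim\chi^2_n$ is independent of $(\hat t,\Lambda_n)$. Moreover,
\begin{equation}\label{eq:exp}
E\exp\{3\Lambda_n/8+H(\hat t)/16\}\le C .
\end{equation}
\end{theorem}

\begin{proof}
Let $t$ and $t'$ have the same sign. Monotonicity of the coordinates gives
\[
\|\beta(t)-\beta(t')\|^2\le\big|\,\|\beta(t)\|^2-\|\beta(t')\|^2\big|,
\]
and the same holds for $\alpha$. Fix $\eta$ so small that the exponent in Lemma~\ref{lem:prob}(b) is at least $3/2$. By \eqref{eq:eig} and Lemma~\ref{lem:upper}, that lemma applies to any interval in either half-line on which $\|\beta\|^2$ or $\|\alpha\|^2$ varies by less than a small constant. Both functions are monotone on each half-line. By \eqref{eq:dense} and \eqref{eq:sparse}, the set $\{t:j\le H(t)<j+1\}$ is therefore covered by at most $C(j+1)^3$ such intervals.

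In each interval $\mathcal B$ that meets this set, choose $t_1$ with $H(t_1)\ge j$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:prob} give
\[
E\sup_{\mathcal B}e^{3\ell(t)/4}\le\big\{E\,e^{\ell(t_1)/2}\big\}^{1/2}\Big[E_{t_1}\sup_{\mathcal B}\{L(t)/L(t_1)\}^{3/2}\Big]^{1/2}\le2e^{-j/8}.
\]
Summing over the intervals and over $j\geq0$, we obtain $E\sup_t\exp\{3\ell(t)/4+H(t)/16\}\le C$.

By Lemma~\ref{lem:lower}(a), $H(t)\to\infty$ as $t\to-\infty$, so $\ell(t)\to-\infty$ almost surely. As $\ell$ is continuous on $(-\infty,\infty]$, its maximum is attained, and \eqref{eq:exp} follows. Finally, take $X_n=\|\xi\|^2$, which is independent of $u$. Then $\hat c_n/c_0=(X_n/n)\,u\trans A(\hat t)u$, and \eqref{eq:ell} gives \eqref{eq:repr}. Both sides are infinite when $\hat t=\infty$.
\end{proof}

The first term in \eqref{eq:repr} is the error that would be made if the range were known, and $\Lambda_n$ is always bounded in probability. The first-order effect of estimating the range is thus contained in $D(\hat t)$. We begin with consistency.

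\begin{theorem}\label{thm:cons}
For every design, every true parameter and $0<\epsilon\le1$,
\begin{equation}\label{eq:tail}
\pr\{|\log(\hat c_n/c_0)|>\epsilon\}\le C\exp(-\epsilon^2T_n/C).
\end{equation}
Hence $\hat c_n/c_0\to1$ in probability if $T_n\to\infty$, and almost surely if $T_n/\log n\to\infty$. For a given sequence of designs, the following are equivalent:
\begin{enumerate}
\item[(i)] some estimator of $c$ is consistent at every fixed $(\sigma_0^2,\rho_0)$;
\item[(ii)] $\hat c_n$ is consistent at every fixed $(\sigma_0^2,\rho_0)$;
\item[(iii)] $T_n\to\infty$ for every fixed $\rho_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $H(t)\le\epsilon^2T_n/C$ with $C$ large, and recall that $T_n\le n$. If $t$ is dense, \eqref{eq:eig} and \eqref{eq:dense} give $|D(t)|\lesssim\sum_k|\beta_k(t)|\lesssim\{nH(t)\}^{1/2}+H(t)$. If $t$ is sparse, \eqref{eq:sparse} gives $|t|\le\epsilon/(6p)$, while $|D(t)|\le2pn|t|$. In both cases $|D(t)|\le n\epsilon/3$. Now \eqref{eq:tail} follows from Theorem~\ref{thm:finite} and the usual tail bound for $\chi^2_n$. The Borel--Cantelli lemma gives the almost sure statement.

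It remains to show that (i) implies (iii). Since $\alpha_i(\log2)\lesssim K(h_i)$, Lemma~\ref{lem:upper} shows that the Hellinger affinity between the laws of $Z_n$ at $(\sigma_0^2,\rho_0)$ and $(\sigma_0^2,\rho_0/2)$ is
\[
\exp\Big\{-\tfrac12\sum_k\psi(\tilde b_k)\Big\}\ge\exp(-CT_n).
\]
If $T_n$ is bounded along a subsequence, no consistent test separates these laws, although their values of $c$ differ by the factor $4^\nu$.
\end{proof}

We turn to the limit \eqref{eq:ks}. For $0<x\le1$ define
\[
\theta_1(x)=x^{1/2},\quad\theta_2(x)=x^{1/2}\log(2/x),\quad\theta_3(x)=x^{1/6},\quad\theta_4(x)=\{\log(2/x)\}^{-1/2}.
\]

\begin{theorem}\label{thm:ks}
(a) In every dimension, \eqref{eq:ks} holds if and only if $r_n/n\to0$.

(b) If $d\le4$, then \eqref{eq:ks} holds if and only if $M_n/n\to0$. Moreover, for every design and every true parameter, $r_n/n\lesssim\theta_d(M_n/n)^2$ and
\begin{equation}\label{eq:be}
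\sup_x\big|\pr\{(n/2)^{1/2}\log(\hat c_n/c_0)\le x\}-\Phi(x)\big|\le C\,\theta_d(M_n/n),
\end{equation}
where $\Phi$ is the standard normal distribution function.
\end{theorem}

\begin{proof}
Put $G_n=(n/2)^{1/2}\log(X_n/n)$. By the Berry--Esseen theorem for $X_n$, the distribution function of $G_n$ is within $Cn^{-1/2}$ of $\Phi$. The independence in Theorem~\ref{thm:finite} lets us divide characteristic functions, and shows that \eqref{eq:ks} holds if and only if $n^{-1/2}D(\hat t)\to0$ in probability. Also, by \eqref{eq:aJ},
\begin{equation}\label{eq:rM}
r_n\ge a_n/(2p)\gtrsim M_n .
\end{equation}

If $M_n/n$ is less than a small constant, then every $t\le1$ is dense by \eqref{eq:doubling}, and $T_n\gtrsim n$. Every sparse $t$ then has $H(t)\gtrsim n$, so
\begin{equation}\label{eq:isdense}
\pr(\hat t\text{ is sparse})\le Ce^{-n/C}.
\end{equation}
Since $\beta_1(t)=t$ and $\|\beta(t)\|\gtrsim e^{-2|t|}|t|J_n^{1/2}$, it follows from \eqref{eq:dense} and \eqref{eq:exp} that
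\begin{equation}\label{eq:tight}
J_n^{1/2}\hat t=O_p(1)\quad\text{whenever }M_n/n\to0 .
\end{equation}
If $r_n/n\to0$, then \eqref{eq:rM}, \eqref{eq:tight} and \eqref{eq:slow} give $D(\hat t)=O_p(a_nJ_n^{-1/2})=O_p(r_n^{1/2})=o_p(n^{1/2})$. This proves sufficiency in (a).

For necessity, suppose that \eqref{eq:ks} holds but that $r_n/n$ is bounded away from zero along a subsequence. By \eqref{eq:slow}, $|D(t)|\gtrsim a_n\min(1,|t|)$, so $J_n^{1/2}\hat t\to0$ in probability along it. For $|t|\le1$ we have $\|\beta(t)\|\lesssim J_n^{1/2}|t|$. Lemma~\ref{lem:prob}(b), applied on each side of $0$ with $\eta\to0$, then gives $\Lambda_n\to0$ in probability.

This is impossible for any sequence of designs. Fix a small $\eta>0$ and choose $t<0$ with $\Delta(0,t)=\eta$, as we may by continuity and Lemma~\ref{lem:lower}(a). Scale $A=A(t)$ to have determinant one. Then $\|A^\circ\|_F\asymp\eta$ and $\tr A-n\le\eta^2$, so
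\[
\Lambda_n\ge-n(u\trans Au-1)\ge-(n/X_n)\,\xi\trans A^\circ\xi-\eta^2 .
\]
The variable $\xi\trans A^\circ\xi$ is centred and has kurtosis at most $15$. By the Paley--Zygmund inequality, it is below $-\eta/C$ with probability at least $1/C$. For small $\eta$ this contradicts $\Lambda_n\to0$, and (a) is proved.

For (b), let $x_1\ge\dots\ge x_n\ge0$ satisfy $x_k\lesssim(j/k)^{2/d}x_j$ for $m<j\le k$, where $1\le m\le n$. We claim that
\begin{equation}\label{eq:seq}
\sum_kx_k\lesssim n^{1/2}\theta_d(m/n)\|x\| .
\end{equation}
By the Cauchy--Schwarz inequality we may assume $m\le n/4$. For $d\le3$, the first $m$ terms sum to at most $m^{1/2}\|x\|$, and the others satisfy $x_k\lesssim(m/k)^{2/d}m^{-1/2}\|x\|$. For $d=4$, the terms with $k<(nm)^{1/2}$ sum to at most $(nm)^{1/4}\|x\|$. The others satisfy $\|x\|^2\gtrsim kx_k^2\sum_{m<j\le k}j^{-1}\gtrsim kx_k^2\log(n/m)$. Summing proves \eqref{eq:seq} in both cases.

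By \eqref{eq:doubling}, $\delta_k\le6(j/k)^{1/d}\delta_j$ for $2\le j\le k$. So \eqref{eq:seq} applies to $x_k=\mu_k(0)$ with $m=M_n$, and gives the bound on $r_n/n$. With (a) and \eqref{eq:rM}, this proves the equivalence in (b).

To prove \eqref{eq:be} we may assume that $M_n/n$ is small. For dense $t$, apply \eqref{eq:seq} to $x_k=|\beta_k(t)|$ with $m=M\{\min(1,e^{-t})\}$; for $k>m$, $x_k$ is proportional to $\delta_k^2$. If $t\le1$, then $m\lesssim M_n$. If $t>1$, then $\beta_k(t)\gtrsim1$ for $k\le m$, so $m\lesssim H(t)$ by \eqref{eq:dense}. Since $\theta_d(\lambda x)\lesssim\lambda\theta_d(x)$ for $1\le\lambda\le1/x$, we obtain
\[
|D(t)|\lesssim n^{1/2}\theta_d(M_n/n)\{1+H(t)\}^2 .
\]
By independence, the left-hand side of \eqref{eq:be} is at most $Cn^{-1/2}+E\min\{1,n^{-1/2}|D(\hat t)-\Lambda_n|\}$. Now use \eqref{eq:exp} and \eqref{eq:isdense}.
\end{proof}

On a bounded domain with fixed $\rho_0$, $M_n$ is bounded and $T_n$ is of order $n$. Both conclusions of Theorem~\ref{thm:old} therefore hold for the unrestricted estimator, for designs that need not be nested and for $d\le4$. The error of the normal approximation is at most of order $n^{-1/2}$, $n^{-1/2}\log n$, $n^{-1/6}$ and $(\log n)^{-1/2}$ for $d=1,2,3$ and $4$. The proofs of \eqref{eq:tail} and \eqref{eq:be} use only that $\hat t$ is a function of $z$ with $\ell(\hat t)\ge0$. They apply equally to maximization over an interval containing $\rho_0$, and so recover Theorem~\ref{thm:old}.

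\subsection{Normal Limits When the Range Matters}

When $r_n/n$ does not tend to zero, the natural replacement for \eqref{eq:ks} is
\begin{equation}\label{eq:stud}
\{(n-r_n)/2\}^{1/2}\log(\hat c_n/c_0)\to N(0,1)\quad\text{in distribution.}
\end{equation}
Two things can prevent this. The information about the range may come from a large number of very weak correlations, or it may stay bounded while the range still influences $\hat c_n$. They are excluded respectively by the conditions
\begin{align}
&U_n^{-1}\sum_ig(h_i)^2\exp(\lambda h_i/U_n^{1/2})\to1\quad\text{for every }\lambda>0,\tag{A}\\
&a_n/(n^{1/2}J_n)\to0.\tag{B}
\end{align}
Condition (A) is of Lindeberg type. By \eqref{eq:aJ}, condition (B) can also be read from the interpoint distances.

\begin{lemma}\label{lem:cond}
Condition (A) holds if $T_n/(\log n)^2\to\infty$, and it implies $U_n\to\infty$. Condition (B) holds if $d\le4$. It also holds in any dimension if the designs are nested and $\rho_0$ is fixed.
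\end{lemma}

\begin{proof}
If $T_n/(\log n)^2\to\infty$, then $h_i/U_n^{1/2}\to0$ uniformly over the sites with $h_i\le2\log n$. For large $n$, each of the other sites has $g(h_i)^2\exp(\lambda h_i/U_n^{1/2})\lesssim e^{-h_i}\le n^{-2}$. This proves (A). If $U_n\le B$ along a subsequence, then for large $n$ some $h_i$ exceeds $1$. With $\lambda=3B^{1/2}$, that site alone adds at least $1/(CB)$ to the excess over $1$ in (A), so (A) fails.

The square of the ratio in (B) is $r_n/(nJ_n)$. For $d\le4$ it is at most $C\min\{\theta_d(M_n/n)^2,1/M_n\}$, which tends to zero. In any dimension it is at most $1/J_n$, so it suffices to consider subsequences along which $J_n$ is bounded. For nested designs and fixed $\rho_0$, each $\mu_k(0)$ increases with $n$, and the limits are then square summable. Hence $a_n=o(n^{1/2})$.
\end{proof}

\begin{theorem}\label{thm:stud}
In every dimension, and for arbitrary sequences of designs and true parameters, the following are equivalent:
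\begin{enumerate}
\item[(i)] $\hat c_n/c_0\to1$ in probability and \eqref{eq:stud} holds;
\item[(ii)] conditions (A) and (B) hold.
\end{enumerate}
In that case \eqref{eq:stud} also holds with $\hat r_n$ in place of $r_n$.
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that $\gamma_n=r_n/n$, $M_n/n$, $J_n$ and $U_n$ have limits, possibly infinite. If $M_n/n\to0$, then $T_n\gtrsim n$, so (A) holds and $\hat c_n$ is consistent.

Suppose that $\gamma_n\to0$. Then $M_n/n\to0$ by \eqref{eq:rM}, and (B) holds because $J_n\gtrsim1$. Theorem~\ref{thm:ks}(a) gives \eqref{eq:stud}. Also $\hat r_n/n\to0$ in probability, by \eqref{eq:slow} and \eqref{eq:tight}.

From now on let $\lim\gamma_n>0$, so that (B) is equivalent to $J_n\to\infty$. Since $n-r_n=nV_n/J_n$, Theorem~\ref{thm:finite} shows that the left-hand side of \eqref{eq:stud} equals
\[
(1-\gamma_n)^{1/2}G_n+\gamma_n^{1/2}Y_n+o_p(1),\qquad Y_n=(V_n/2)^{1/2}D(\hat t)/a_n,
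\]
with $G_n$ and $Y_n$ independent. Thus \eqref{eq:stud} holds if and only if $Y_n\to N(0,1)$. We shall also use $H(t)\le\Delta(0,t)^2/8$, and $\Delta(0,t)^2/t^2\to V_n$ as $t\to0$. We treat the two possibilities for $M_n/n$ in turn, and then give a local expansion common to both.

\medskip\noindent{\em Case 1: $M_n/n\to0$.}
Letting $t\to0$ in \eqref{eq:dense} gives $V_n\asymp J_n$. Suppose that $J_n$ is bounded. Then $M_n$ is bounded and $a_n\to\infty$. For $t<0$ we have $|\beta_k(t)|\le|t|$ when $k\le M_n$, and $|\beta_k(t)|\le\mu_k(0)$ when $k>M_n$. Hence $D(\hat t)\ge-C(M_n|\hat t|+a_n)$. By \eqref{eq:tight}, $Y_n$ exceeds a fixed constant with probability tending to one, so it has no standard normal limit.

Suppose instead that $J_n\to\infty$, and put $B(t)=\Sigma(0)^{-1/2}\Sigma(t)\Sigma(0)^{-1/2}$. The spectral representation gives $-CW\le\ddot B(t)\le CW$ in the positive semidefinite order for $|t|\le1$. This implies $\|\ddot B(t)\|_F\le C\|W\|_F$, because the product of two positive semidefinite matrices has nonnegative trace. With \eqref{eq:tight}, we have shown that for each fixed $x>0$,
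\begin{equation}\label{eq:reg}
V_n\to\infty,\quad V_n^{1/2}\hat t=O_p(1),\quad\|\dot B(0)\|_F^2=O(V_n),\quad
\sup_{|t|\le xV_n^{-1/2}}\|\ddot B(t)\|_F=o(V_n).
\end{equation}

\medskip\noindent{\em Case 2: $\lim M_n/n>0$.}
Here constants may depend on this limit. We have $a_n\asymp J_n\asymp n$, so (B) holds. Letting $t\to0$ in Lemmas~\ref{lem:upper} and \ref{lem:lower}(c) gives $n-r_n\asymp V_n\asymp U_n$. Both (i) and (ii) therefore force $U_n\to\infty$, and we assume this. Consistency then follows from \eqref{eq:stud}. By Lemma~\ref{lem:lower}(a) and (c), the first bound in \eqref{eq:sparse} holds for all $t$, and \eqref{eq:exp} gives
\begin{equation}\label{eq:alphatail}
\pr\{\|\alpha(\hat t)\|^2\ge y\}\le C\exp(-y^{1/3}/C).
\end{equation}
Put $\pi_i=g(h_i)^2/U_n$ and $x_i=h_i/U_n^{1/2}$, so that (A) says $\sum\pi_ie^{\lambda x_i}\to1$.

Suppose that (A) fails. Then there are $\lambda,\epsilon,\eta>0$ such that $\sum_{x_i>\epsilon}\pi_ie^{\lambda x_i}\ge\eta$ along a subsequence. By \eqref{eq:bessel}, $g(e^yh)\gtrsim g(h)e^{|y|h/2}$ for $-1\le y\le0$ and $h\ge e$. Fix $x\ge\max(2,2\lambda)$ and let $t=-xU_n^{-1/2}$. Integrating $\dot\alpha_i$ over $[t,t/2]$ gives, for large $n$,
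\[
\|\alpha(t)\|^2\gtrsim\sum_{x_i>\epsilon}\pi_ie^{xx_i/2}\ge\eta\,e^{(x/2-\lambda)\epsilon}.
\]
By \eqref{eq:alphatail}, the upper limit of $\pr(U_n^{1/2}\hat t\le-x)$ along the subsequence decays doubly exponentially in $x$. Now $Y_n$ has the sign of $\hat t$ and $|Y_n|\lesssim U_n^{1/2}|\hat t|$. Its left tail is therefore too light for a standard normal limit.

Suppose that (A) holds. For fixed $x$, the sites with $x_i\le1/x$ have total weight $\sum\pi_i$ tending to one. They satisfy $g(e^th_i)\asymp g(h_i)$ for $|t|\le xU_n^{-1/2}$. So $\|\alpha(\pm xU_n^{-1/2})\|^2\gtrsim x^2$ for large $n$, and \eqref{eq:alphatail} gives $V_n^{1/2}\hat t=O_p(1)$. Put $B(t)=\Gamma(0)^{-1/2}\Gamma(t)\Gamma(0)^{-1/2}$. Lemma~\ref{lem:upper} gives $\|\dot B(0)\|_F^2\lesssim U_n$. Since $g(e^th)\lesssim g(h)e^{|t|h}$ for $|t|\le1$, it also gives, for $|t|\le xV_n^{-1/2}$,
\[
\|\ddot B(t)\|_F^2\lesssim U_n\sum_i\pi_i(1+U_nx_i^2)e^{Cxx_i}=o(U_n^2).
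\]
The last step uses (A) and $x_i^2\le2(e^{x_i}-1)$. Thus \eqref{eq:reg} holds in this case too.

\medskip\noindent{\em The local expansion.}
It remains to deduce $Y_n\to N(0,1)$ from \eqref{eq:reg}. In both cases $\|\dot B(t)\|\lesssim1$ for $|t|\le1$, and $\dot B(0)^\circ=-W^\circ$. Take $A(t)=B(t)^{-1}$, as \eqref{eq:ell} permits. Uniformly for $|t|\le xV_n^{-1/2}$, we have $\|A(t)-I\|\to0$ and $\|\dot B(t)-\dot B(0)\|_F=o(V_n^{1/2})$. Since $\dot A=-A\dot BA$, it follows that $\|\dot A(t)^\circ-W^\circ\|_F=o(V_n^{1/2})$. Integrating in $t$ gives
\[
\sup_t\|A(t)^\circ-tW^\circ\|_F\to0,\qquad E\sup_t|\xi\trans\{A(t)^\circ-tW^\circ\}\xi|\to0 .
\]
With $\bar A=n^{-1}\tr A(t)\to1$, and uniformly on the same interval,
\[
2\ell(t)=\log\det(I+A^\circ/\bar A)-n\log(1+u\trans A^\circ u/\bar A)
=-t^2V_n/2-t\,\xi\trans W^\circ\xi+o_p(1).
\]
As $V_n^{1/2}\hat t$ is tight, $(V_n/2)^{1/2}\hat t=-(2V_n)^{-1/2}\xi\trans W^\circ\xi+o_p(1)$. This converges to $N(0,1)$ by Lyapunov's theorem, since $\|W^\circ\|\le2p$ and $V_n\to\infty$. By \eqref{eq:slow}, $D(\hat t)=a_n\hat t\{1+o_p(1)\}$, so $Y_n\to N(0,1)$.

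Finally, the eigenvalues of $W(\hat t)$ agree up to a common shift with those of $-B^{-1/2}\dot BB^{-1/2}$ at $\hat t$. This matrix is within $o_p(V_n^{1/2})$ of $-\dot B(0)$ in Frobenius norm. Hence $\|W(\hat t)^\circ\|_F^2/V_n\to1$ in probability, and $\tr W(\hat t)^2/J_n\to1$ by \eqref{eq:slow}. Therefore $(n-\hat r_n)/(n-r_n)\to1$ in probability.
\end{proof}

Combining Theorems~\ref{thm:cons} and \ref{thm:stud} with Lemma~\ref{lem:cond} gives a statement that covers the usual frameworks together.

\begin{corollary}\label{cor:all}
Suppose that $T_n/(\log n)^2\to\infty$. Suppose also that $d\le4$, or that the designs are nested and $\rho_0$ is fixed. Then $\hat c_n/c_0\to1$ almost surely, and
\[
\{(n-\hat r_n)/2\}^{1/2}\log(\hat c_n/c_0)\to N(0,1)\quad\text{in distribution.}
\]
\end{corollary}

The hypothesis on $T_n$ holds on any bounded domain with fixed $\rho_0$. More generally, it holds whenever a positive fraction of the sites have a neighbour within a fixed multiple of the range. Since the sequences are arbitrary, for $d\le4$ the convergence is uniform over all designs and parameters satisfying $T_n\ge\tau_n$, for any $\tau_n$ with $\tau_n/(\log n)^2\to\infty$.

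\section{Examples}\label{sec:examples}

\subsection{Regular grids}

Consider a cubic grid of $n$ sites with spacing $h$, in units of the true range, where $h$ may depend on $n$. Then $T_n=nK(h)^2$, and $\delta_k\asymp h(n/k)^{1/d}$ for $2\le k\le n$. Condition (A) reduces to $h/U_n^{1/2}\to0$, which is equivalent to $T_n\to\infty$.

For $d\le4$, the limit \eqref{eq:ks} holds if and only if $h\to0$, however the domain grows or shrinks. The estimator is consistent with limit \eqref{eq:stud} if and only if $nK(h)^2\to\infty$, which allows $h$ to grow logarithmically.

For $d\ge5$ and $h\to0$, \eqref{eq:aJ} gives $a_n\asymp1+nh^2$ and $J_n\asymp1+nh^4$. On a fixed domain, with $h=n^{-1/d}$, we have $r_n\asymp n$. So \eqref{eq:ks} is false although $M_n$ is bounded, while \eqref{eq:stud} is true. With $h=n^{-1/4}$, we have $J_n\asymp1$ and $a_n\asymp n^{1/2}$. Then (B) fails, and both limits are false although $T_n\asymp n$. The restriction $d\le4$ in Theorem~\ref{thm:ks}(b) and Corollary~\ref{cor:all} is therefore sharp.

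\subsection{Sparse pairs}

Let $n$ be even, and let $h$ solve $nK(h)^2=1$, so that $h\sim(\log n)/2$. In any dimension, arrange the sites in pairs, with sites in different pairs more than $h$ apart. Let $\lfloor(\log n)^2\rfloor$ pairs have length $1$, and let the others have length $h$. Then $T_n\asymp U_n\asymp(\log n)^2$. The long pairs contribute a fraction of $U_n$ that is bounded away from zero, and $h/U_n^{1/2}\asymp1$. Condition (A) fails, so $\hat c_n$ is strongly consistent but does not satisfy \eqref{eq:stud}. The rate $(\log n)^2$ in Corollary~\ref{cor:all} is therefore also sharp.

\section{Discussion}

The quantity $r_n$ measures the cost of not knowing the range. Under (A) and (B), the interval $\hat c_n\{1\pm1.96(2/n)^{1/2}\}$ based on \eqref{eq:ks} has coverage
\[
2\Phi\{1.96(1-r_n/n)^{1/2}\}-1+o(1).
\]
Since $r_n\gtrsim M_n$, coverage falls short when the range is comparable with the spacing of the sites. This agrees qualitatively with Table~1 of \citet{KS2013}. The interval $\hat c_n\exp[\pm1.96\{2/(n-\hat r_n)\}^{1/2}]$ has the nominal limiting coverage under the same conditions, and using it requires no choice of asymptotic framework. We have not studied it by simulation.

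The constants in our bounds are not explicit, and we do not claim that the rates in \eqref{eq:be} are optimal. We have also kept the assumptions of known smoothness, known mean and exact observation. \citet{Castruccio2026} relaxes all three on a fixed domain under conditions on the design. It would be of interest to find necessary and sufficient conditions in those models. The main step would be an analogue of Lemma~\ref{lem:lower} for more than one correlation parameter.

\end{document}
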